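# Sharp rates and anomalous boundary exponents in the homogenization of fractional divergence-form equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove convergence rates for the Dirichlet problem for $-\operatorname{div}^s(A(x/\varepsilon)\nabla^s u)=f$ with bounded measurable periodic coefficients. The $L^2$ error is of exact order $\varepsilon^s$, with an explicit constant. The corrected gradient converges with every exponent below an explicit number $\theta\in(s/2,1/2]$, and smooth averages with every exponent below $2\theta$. For symmetric coefficients $\theta=1/2$, on every Lipschitz domain. For nonsymmetric coefficients $\theta$ can be smaller and depends on the medium, and we prove that this loss occurs even when all data are smooth. The gradient estimate also holds in random media in dimensions $d\ge3$.

## 1. Introduction

### The problem and previous results

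Let $0<s<1$. The Riesz gradient $\nabla^s$ is the Fourier multiplier with symbol $m(\xi)=i\xi|\xi|^{s-1}$. Write $\Lambda=(-\Delta)^{1/2}$, $\|\cdot\|_t$ for the norm of $H^t=H^t(\mathbb R^d)$, and $\|\cdot\|=\|\cdot\|_0$. Let $\Omega$ be a bounded Lipschitz domain. The closure $\tilde H^t(\Omega)$ of $C_c^\infty(\Omega)$ in $H^t$ consists of the elements supported in $\overline\Omega$. Put $V=\tilde H^s(\Omega)$.

Let $A$ be a real, bounded, measurable, uniformly elliptic matrix field on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$. Write $\Psi^\varepsilon=\Psi(\cdot/\varepsilon)$ for $0<\varepsilon\le1$. Given $f\in H^{-s}$, let $u_\varepsilon\in V$ solve
$$\mathcal E_\varepsilon(u_\varepsilon,v):=\int_{\mathbb R^d}A^\varepsilon\nabla^su_\varepsilon\cdot\nabla^sv=\langle f,v\rangle\qquad(v\in V).\tag{1.1}$$
Let $\chi=(\chi_j)$ be the classical mean-zero correctors, so that $\operatorname{div}A(e_j+\nabla\chi_j)=0$. With $\langle\cdot\rangle_{\mathbb T}$ the cell average, set
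$$A_+=\langle A(I+\nabla\chi)\rangle_{\mathbb T},\qquad A_-=\langle A\rangle_{\mathbb T},\qquad A_0=A_+1_\Omega+A_-1_{\Omega^c}.$$
Define $\mathcal E_0$ and $u_0$ by (1.1) with $A_0$ in place of $A^\varepsilon$.

Building on Caponi, Carbotti and Maione [2], Buchinger et al. [1] proved that fractional $H$-convergence is equivalent to classical $H$-convergence in $\Omega$ together with weak-$*$ convergence outside. In particular $u_\varepsilon\rightharpoonup u_0$. Monotone operators are treated in [3]. For (1.1), Douanla [4] identified the cell potential $\psi=\Lambda^{1-s}\chi$ and its amplitude $\varepsilon^s$, and proved strong convergence with correctors. He lists convergence rates and stochastic homogenization among the further problems. To my knowledge, no rate was known for (1.1).

Rates are known for a different model, with a scalar oscillating jump kernel [5, 6, 7]. There the limit is a multiple of $(-\Delta)^s$ and the exponents depend only on $s$. For local equations on smooth domains, the classical rates are $\varepsilon^{1/2}$ for the corrected gradient and $\varepsilon$ for the solution, whether or not $A$ is symmetric [8].

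### New results

Define $\rho>0$ and $\theta\in(s/2,1/2]$ by
$$\boxed{\ \rho=\min_{|n|=1}\frac{A_-n\cdot n}{A_+n\cdot n},\qquad \cos\pi\theta=\sqrt{(1-\rho)_+}\,\cos\frac{\pi s}2.\ }\tag{1.2}$$
If $A$ is symmetric, then $(A_--A_+)\xi\cdot\xi=\langle A(\nabla\chi)\xi\cdot(\nabla\chi)\xi\rangle_{\mathbb T}\ge0$ (the Voigt bound), so $\theta=1/2$. In that case $A_--A_+$ is positive definite unless $\operatorname{div}(A\xi)=0$ for some $\xi\neq0$.

Fix a real even $\varrho\in C_c^\infty(B_{1/4})$ equal to $1$ near $0$, and let $S$ be the Fourier multiplier $\varrho(\varepsilon\xi)$. Put
$$G=\nabla^su_0,\quad G^+=1_\Omega G,\quad G^-=1_{\Omega^c}G,\qquad e_\varepsilon(f)=\|\nabla^su_\varepsilon-G-(\nabla\chi)^\varepsilon SG^+\|.$$
Our hypothesis is:

**(H)** Either $A$ is symmetric, or $\partial\Omega$ is $C^\infty$.

**Theorem 1 (rates).** Assume (H).

(a) For $0\le a<\theta$,
$$e_\varepsilon(f)\le C\varepsilon^a\|f\|_{a-s},\qquad \|u_\varepsilon-u_0\|_{s-2a}\le C\varepsilon^{2a}\|f\|_{2a-s}.$$

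(b) If $A$ is symmetric and $A_--A_+$ is positive definite, then
$$e_\varepsilon(f)\le C\varepsilon^{1/2}\|f\|_{1-s},\qquad \|u_\varepsilon-u_0\|_{s-1}\le C\varepsilon\|f\|_{1-s}.$$

(c) For every $f\in L^2$ we have $\|u_\varepsilon-u_0\|\le C\varepsilon^s\|f\|$, and
$$\lim_{\varepsilon\to0}\varepsilon^{-2s}\|u_\varepsilon-u_0\|^2=\int_\Omega\langle|\psi\cdot G(x)|^2\rangle_{\mathbb T}\,dx .$$
Unless $\chi\equiv0$, this limit is positive for all $f$ outside a proper closed subspace.

(d) The solutions of the corresponding heat equations, with zero initial value and source $F$, differ by at most $C\varepsilon^s\|F\|_{L^2(\mathbb R_+\times\Omega)}$ in $L^2(\mathbb R_+\times\Omega)$.

**Theorem 2 (the anomalous exponent is optimal).** Let $\partial\Omega$ be $C^\infty$, and write $H^\infty=\bigcap_tH^t$.

(a) For every $A$ with $\rho<1$ there is $f\in H^\infty$ such that $\limsup_{\varepsilon\to0}\varepsilon^{-a}e_\varepsilon(f)=\infty$ for all $a>\theta$.

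(b) Let $d\ge2$, $\mu>0$ and
$$A(y)=I+\sqrt2\,\mu\cos(y_1)J,\qquad J=e_1\otimes e_d-e_d\otimes e_1.$$
Then $\rho=(1+\mu^2)^{-1}$. Assume $\theta\ge\frac12-s$, which holds for all $\mu$ if $s\ge\frac13$ and for small $\mu$ otherwise. Let $\Omega\subset\mathbb H:=\{x_d>0\}$ coincide with $\mathbb H$ near $0$. Then there is $f\in H^\infty$ such that
$$\limsup_{\varepsilon\to0}\varepsilon^{-2a}\Big|\int f\,(u_\varepsilon-u_0)\Big|=\infty\qquad\text{for all }a>\theta.$$

For example, $s=\frac12$ and $\mu=1$ give the optimal exponents $\frac13$ and $\frac23$, in place of the classical $\frac12$ and $1$. So the qualitative equivalence of [1] does not preserve rates.

**Theorem 3 (random media).** Let $d\ge3$, and let $A$ be a stationary, uniformly bounded and elliptic random field with finite range of dependence. Define $A_\pm$ by expectations and assume (H). For deterministic $f$ and $0\le a<\theta$,
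$$\mathbb E\|\nabla^su_\varepsilon-G-(\nabla\chi)^\varepsilon G^+\|^2\le C\varepsilon^{2a}\|f\|_{a-s}^2 .$$
If $A$ is symmetric and $A_--A_+$ is positive definite, the left side is at most $C\varepsilon\|f\|_{1-s}^2$.

We do not decide the endpoint $a=\theta$ when $\rho<1$, and we prove no lower bounds in random media.

The source of these exponents is that $A_0$ jumps exactly where the Dirichlet condition is imposed. Section 3 finds the regularity of this transmission problem. It uses Savaré's translation method [9], applied to $(-\Delta)^s$ in [10], and the Mellin technique (see [11, 12]). Section 4 converts regularity into rates, using the Fourier smoothing of Birman and Suslina [13] and the classical duality method [8]. Sections 5 and 6 prove Theorems 2 and 3.

## 2. Preliminaries

Implied constants never depend on $\varepsilon$. Let $\delta=\operatorname{dist}(\cdot,\partial\Omega)$. On $V$ we have $\|\nabla^sv\|\asymp\|v\|_s$.

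**(P1)** For $|t|<\frac12$, multiplication by $1_\Omega$ or $1_{\mathbb H}$ is bounded on $H^t$. For $0\le t<\frac12$, Hardy's inequality $\|\delta^{-t}g\|\lesssim\|g\|_t$ holds [15, §1.4.4]. Dually, $\|g\|_{-t}\lesssim\|\delta^tg\|$.

**(P2)** Put $\|g\|_{N^t}=\sup_{R\ge0}(1+R)^t\|\hat g\|_{L^2(|\xi|\ge R)}$. Then $N^0=L^2$ and $H^t\subset N^t=B^t_{2,\infty}$ for $t>0$. For $j\in\{1,2\}$ and $0<t<j$, this space is characterized by $j$-th differences of size $O(|h|^t)$ in $L^2$. If $g$ vanishes in $\Omega$ or in $\Omega^c$, then
$$\|(1+\delta/\varepsilon)^{-j}g\|\lesssim\varepsilon^t\|g\|_{N^t}\qquad(0\le t<j).\tag{2.1}$$
Indeed, in each boundary chart there is $h$ with $|h|\lesssim r$ such that $x+h$ and $x+2h$ lie on the side where $g=0$ whenever $\delta(x)<r$. Thus $\|g\|_{L^2(\delta<r)}\lesssim r^t\|g\|_{N^t}$, and we sum dyadically.

**(P3)** We have $|m(\xi)-m(\xi_0)|\lesssim(1+|\xi-\xi_0|)(1+|\xi_0|)^{s-1}$. Hence for $\zeta\in C_c^\infty$ the commutator $K_\zeta=[\nabla^s,\zeta]$ maps $H^{t+s-1}$ to $H^t$, with norm bounded by a polynomially weighted $L^1$ norm of $\hat\zeta$. Moreover
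$$\mathcal E_0(\zeta u,v)-\mathcal E_0(u,\zeta v)=\int A_0K_\zeta u\cdot\nabla^sv-\int A_0\nabla^su\cdot K_\zeta v.\tag{2.2}$$
By (P1), this is $O(\|u\|_s\|v\|_{s-a})$ for $0\le a<\frac12$. The same holds with $\mathbb H$ in place of $\Omega$.

**(P4)** Away from the origin, the kernels of $\nabla^s$ and $\Lambda^{1-s}$ are smooth and homogeneous of degrees $-d-s$ and $-d-1+s$.

**(P5)** If $t>-d/2$ and $u$ is supported in a fixed ball, then $\|u\|_t\asymp\|\Lambda^tu\|$. By scaling, for $u$ supported in $B_r$ with $r\le1$,
$$\|u\|_t\lesssim r^s\|u\|_{t+s},\qquad\|x_ju\|_t\lesssim r\|u\|_t .$$
Fix $\omega\in C_c^\infty(B_3)$ equal to $1$ on $B_2$. Multiplication by $\omega_r=\omega(\cdot/r)$ is bounded on $H^t$ for $|t|<d/2$, uniformly in $r\le1$.

## 3. Regularity of the homogenized problem

In this section $A_\pm$ are arbitrary constant elliptic matrices, and $\theta$ is given by (1.2).

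**Proposition 4.** Suppose that (i) $A_\pm$ are symmetric and $D:=A_--A_+\ge0$, or that (ii) $d\ge2$ and $\partial\Omega$ is $C^\infty$. Then
$$\|u_0\|_{s+a}\lesssim\|f\|_{a-s}\qquad(0\le a<\theta).$$
In case (i) with $D>0$, also $\|G^\pm\|_{N^{1/2}}\lesssim\|f\|_{1-s}$.

These cases cover (H), since $A$ is symmetric when $d=1$.

### 3.1. Proof in case (i)

Put $\mathcal M^2=\|f\|_{-s}\|f\|_{1-s}$. Take a finite partition of unity near $\overline\Omega$ with the following property. Each member $\zeta$ is supported in a ball $B$ such that $(\Omega\cap B)+h\subset\Omega$ for all small $h$ in some open cone. For such $\zeta$ and $h$, set
$$w=\zeta u_0,\qquad v=w(\cdot-h)-w\in V,\qquad\sigma_h=1_\Omega(\cdot+h)-1_\Omega.$$
Then $\sigma_h\ge0$ on $B$, and $A_0(\cdot+h)-A_0=-\sigma_hD$. Also $W:=\nabla^sw=\zeta G+Y$, where $Y=K_\zeta u_0$ satisfies $\|Y\|_1\lesssim\|f\|_{-s}$.

By symmetry,
$$\mathcal E_0(v,v)=-\int\sigma_hDW\cdot W-2\mathcal E_0(w,v).$$
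Using (2.2), the equation, and $\|v\|_{s-1}\le|h|\|w\|_s$, we find
$$\mathcal E_0(w,v)=\int\big[(A_0Y)(\cdot+h)-A_0Y\big]\cdot W+O(|h|\mathcal M^2)=-\int\sigma_hDY\cdot W+O(|h|\mathcal M^2).$$
The trace inequality gives $\int|\sigma_h||Y|^2\lesssim|h|\|Y\|_1^2$. Completing the square therefore yields
$$\mathcal E_0(v,v)+\int\sigma_h\zeta^2\,DG\cdot G\lesssim|h|\mathcal M^2.\tag{3.1}$$
Both terms on the left are nonnegative.

Every small vector is a difference of two vectors of the cone of comparable length. Hence $\|G\|_{N^{1/2}}\lesssim\mathcal M$. Applied to the Littlewood–Paley pieces of $f$, this shows that $f\mapsto u_0$ maps $B^{1/2-s}_{2,1}$ to $B^{s+1/2}_{2,\infty}$. Real interpolation with the bound $H^{-s}\to H^s$ gives the first assertion.

In a boundary chart, for $h$ along the axis of the cone, $\sigma_h=1$ on $B\cap\Omega^c\cap\{\delta<c|h|\}$. If $D>0$, then (3.1) gives $\|G^-\|_{L^2(\delta<r)}^2\lesssim r\mathcal M^2$. The second assertion now follows from
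$$\|G^-(\cdot+h)-G^-\|\le\|G(\cdot+h)-G\|+2\|G^-\|_{L^2(\delta\le|h|)}.\qquad\square$$

### 3.2. The half-line

Fix a unit vector, taken to be $e_d$ after a rotation, and let $\alpha_\pm=A_\pm e_d\cdot e_d$. Write $\partial^s$ for $\nabla^s$ in one dimension, and put
$$\mathcal B(p,q)=\alpha_+\int_0^\infty\partial^sp\,\partial^sq+\alpha_-\int_{-\infty}^0\partial^sp\,\partial^sq .$$
We have $\partial^s=(D_+^s-D_-^s)/(2\sin\frac{\pi s}2)$, where the Liouville derivatives $D^s_\pm$ have symbols $(\pm i\xi)^s$. Let $-1<\operatorname{Re}\gamma<s$ and $k_\gamma=\Gamma(1+\gamma)\Gamma(s-\gamma)/\pi$. The Beta integral gives, for $x\ne0$,
$$D_+^sx_+^\gamma=k_\gamma\sin\pi(s-\gamma)\,x_+^{\gamma-s},\qquad D_-^sx_+^\gamma=-k_\gamma\big(\sin\pi\gamma\;x_+^{\gamma-s}+\sin\pi s\;x_-^{\gamma-s}\big).$$
Therefore
$$\partial^sx_+^\gamma=c_\pm|x|^{\gamma-s}\ \ (\pm x>0),\qquad c_+=k_\gamma\cos\pi(\gamma-\tfrac s2),\quad c_-=k_\gamma\cos\tfrac{\pi s}2.\tag{3.2}$$

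For $p,q\in C_c^\infty(0,\infty)$, let $\tilde p(\gamma)=\int_0^\infty p(x)x^{-\gamma-1}dx$. For $0\le a<\frac12$, Mellin inversion and Parseval's formula give
$$\mathcal B(p,q)=\frac1{2\pi i}\int_{\operatorname{Re}z=a}M(z)\,\tilde p(s-\tfrac12+z)\,\tilde q(s-\tfrac12-z)\,dz,$$
where $M(z)=\sum_\pm\alpha_\pm c_\pm(s-\frac12+z)\,c_\pm(s-\frac12-z)$. By (3.2),
$$M(z)=\frac{\Gamma(s+\frac12+z)\Gamma(s+\frac12-z)}{\pi\cos\pi z}\Big[\alpha_+\cos^2\pi z-(\alpha_+-\alpha_-)\cos^2\frac{\pi s}2\Big].\tag{3.3}$$

Let $z=a+i\tau$ with $0\le a<\theta$. The number $\cos^2\pi z$ is real only if $a\tau=0$, and then it is at least $\cos^2\pi a>\cos^2\pi\theta$. So the bracket does not vanish, and Stirling's formula gives $|M(a+i\tau)|\asymp(1+|\tau|)^{2s}$.

For $t>-\frac12$ we also have
$$\|\Lambda^tp\|^2=\|D_+^tp\|^2=\frac1{2\pi}\int\Big|\frac{\Gamma(t+\frac12+i\tau)}{\Gamma(\frac12+i\tau)}\Big|^2|\tilde p(t-\tfrac12+i\tau)|^2d\tau.$$
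The weight is comparable to $(1+|\tau|)^{2t}$, and Mellin transforms of test functions are dense in this weighted $L^2$ space. Hence
$$\|\Lambda^{s+a}p\|\lesssim\sup_q\frac{|\mathcal B(p,q)|}{\|\Lambda^{s-a}q\|}\qquad(0\le a<\theta).\tag{3.4}$$

### 3.3. The half-space

Let $\mathcal E_{\mathbb H}$ be $\mathcal E_0$ with $\mathbb H$ in place of $\Omega$. We claim that for $0\le a<\theta$ and $w\in C_c^\infty(\mathbb H)$,
$$\|w\|_{s+a}\lesssim\sup_{v\in C_c^\infty(\mathbb H)}\frac{|\mathcal E_{\mathbb H}(w,v)|}{\|v\|_{s-a}}+\|w\|_s.\tag{3.5}$$

The Fourier transform in $x'=(x_1,\dots,x_{d-1})$ decomposes $\mathcal E_{\mathbb H}$ into sesquilinear forms $\mathcal B_{\xi'}$ on the line. Put $\lambda=(1+|\xi'|^2)^{1/2}$ and $|p|_t=\|(\lambda^2-\partial^2)^{t/2}p\|$. For $0\le b<\frac12$,
$$|m(\xi)-m(0,\xi_d)|\lesssim\lambda(1+|\xi|)^{s-1}\lesssim\lambda^b(1+|\xi|)^{s-b}.\tag{3.6}$$
By (P1) and scaling, $1_{\mathbb R_+}$ is a multiplier for $|\cdot|_b$, uniformly in $\lambda$. Replacing $m(\xi)$ by $m(0,\xi_d)$ in one factor at a time gives
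$$|\mathcal B_{\xi'}(p,q)-\mathcal B(p,\bar q)|\lesssim\lambda^b|p|_s|q|_{s-b}.\tag{3.7}$$

In (3.4), let $q_1$ be the convolution of $q$ with a mollifier at scale $1/\lambda$ supported in $(0,\infty)$. Then $q_1\in C_c^\infty(0,\infty)$, and
$$|q-q_1|_{s-a}+\lambda^{-a}\|\partial^sq_1\|\lesssim\|\Lambda^{s-a}q\|.$$
With $N_{\xi'}=\sup_q|\mathcal B_{\xi'}(p,q)|/|q|_{s-a}$, estimates (3.4) and (3.7) therefore give
$$|p|_{s+a}\lesssim N_{\xi'}+\lambda^a|p|_s.$$
For $|\xi'|\ge1$, coercivity gives $|p|_s^2\lesssim N_{\xi'}|p|_{s-a}\le N_{\xi'}\lambda^{-a}|p|_s$. So $|p|_{s+a}\lesssim N_{\xi'}+|p|_s$ for all $\xi'$. Square this and integrate in $\xi'$. Since $\tilde H^{s-a}(\mathbb H)$ is the direct integral of the spaces $(\tilde H^{s-a}(\mathbb R_+),|\cdot|_{s-a})$, we obtain (3.5).

### 3.4. Proof in case (ii)

Place a boundary point at $0$, with inner normal $e_d$. Flatten the boundary by $\Phi(x)=(x',x_d+h(x'))$, where $h\in C_c^\infty$, $h(0)=0$ and $\nabla h(0)=0$. This map preserves volume, and $1_\Omega\circ\Phi=1_{\mathbb H}$ near $0$. For small $r$, $|t|<\frac12$, and $w,v$ supported in $B_{4r}$, we claim
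$$\big\|(\nabla^s(w\circ\Phi^{-1}))\circ\Phi-\nabla^sw\big\|_t\lesssim r^s\|w\|_{s+t},\tag{3.8}$$
$$|\mathcal E_0(w\circ\Phi^{-1},v\circ\Phi^{-1})-\mathcal E_{\mathbb H}(w,v)|\lesssim r^s\|w\|_{s+t}\|v\|_{s-t}.\tag{3.9}$$

Outside a fixed neighbourhood of $0$, each term on the left of (3.8) has $H^1$ norm $\lesssim\|w\|_t\lesssim r^s\|w\|_{s+t}$, by (P4) and (P5). Near $0$, the change of variables theorem [16, Theorem 18.1.17] shows that the difference is a pseudodifferential operator applied to $w$. Its principal symbol $m(D\Phi(x)^{-T}\xi)-m(\xi)$ vanishes at $x=0$. So the operator has the form $\sum_jE_jx_j+E'$, with $E_j$ of order $s$ and $E'$ of order $s-1$, and (P5) gives (3.8). Estimate (3.9) follows from (3.8) for $\pm t$, (P1), and the bound away from $0$.

Let $L:\tilde H^{s+a}(\Omega)\to\tilde H^{s-a}(\Omega)'$ be the operator of $\mathcal E_0$. It is bounded by (P1). Let $u\in C_c^\infty(\Omega)$, and let $\zeta$ be a cutoff supported in $\Phi(B_r)$. Put $w=(\zeta u)\circ\Phi$. For $v\in C_c^\infty(\mathbb H)$ put $v'=(\omega_rv)\circ\Phi^{-1}$. By (2.2), (3.9) and (2.2) again, we pass successively from $\mathcal E_{\mathbb H}(w,v)$ to $\mathcal E_{\mathbb H}(w,\omega_rv)$, to $\mathcal E_0(\zeta u,v')$, and to $\mathcal E_0(u,\zeta v')$. Then (3.5) gives
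$$\|w\|_{s+a}\le C_r(\|Lu\|+\|u\|_s)+Cr^s\|w\|_{s+a},$$
where $\|Lu\|$ is the dual norm. For small $r$ we absorb the last term.

At interior points the same argument applies with $\Phi=\mathrm{id}$ and the constant-coefficient form on $\mathbb R^d$, for which (3.5) follows from Plancherel's theorem. A partition of unity and the energy estimate $\|u\|_s\lesssim\|Lu\|$ now give $\|u\|_{s+a}\lesssim\|Lu\|$.

This estimate holds for each pair $(1-\tau)I+\tau A_\pm$, $0\le\tau\le1$, because its exponent is at least $\theta$. The corresponding operators form a continuous path of injective operators with closed range, so their index is constant. At $\tau=0$ the operator is onto by case (i). Hence $L$ is onto. $\square$

## 4. From regularity to rates

Fix $0\le a\le\frac12$ and put
$$[u_0]_a=\|G^+\|_{N^a}+\|G^-\|_{N^a},\qquad g^\pm=SG^\pm,\qquad\phi=\varepsilon^s\psi^\varepsilon\cdot g^+.$$
Note that $\psi\in H^s(\mathbb T^d)$ and $\nabla^s\psi=\nabla\chi$. Let $\eta\in C_c^\infty(\Omega)$ equal $1$ on $\Omega\cap\{\delta\ge\varepsilon\}$, with $|\partial^\alpha\eta|\lesssim\varepsilon^{-|\alpha|}$. A subscript $*$ denotes the corresponding objects for $A^T$ and a datum $f_*$. The effective matrices of $A^T$ are $A_\pm^T$.

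**Proposition 5.** On any bounded Lipschitz domain, $e_\varepsilon(f)\lesssim\varepsilon^a[u_0]_a$. If $a<\frac12$ or $A$ is symmetric, then also
$$\big|\langle f_*,u_\varepsilon-u_0-\eta\phi\rangle-\langle f,\eta\phi_*\rangle\big|\lesssim\varepsilon^{2a}[u_0]_a[u_{0*}]_a.\tag{4.1}$$

*Proof.* Normalize $[u_0]_a,[u_{0*}]_a\le1$. Write $\|g\|_{t,\varepsilon}=\|(1-\varepsilon^2\Delta)^{t/2}g\|$.

**Step 1: oscillating products.** For periodic $\Psi$, the Fourier transform of $\Psi^\varepsilon g$ is $\sum_k\hat\Psi(k)\hat g(\xi-k/\varepsilon)$. Peetre's inequality and Cauchy–Schwarz in $k$ give
$$\|\Psi^\varepsilon g\|_{t,\varepsilon}\lesssim\|\Psi\|_{H^t(\mathbb T^d)}\|g\|_{d+2,\varepsilon}\qquad(|t|\le1).\tag{4.2}$$
If $\operatorname{supp}\hat g\subset B_{1/(4\varepsilon)}$, the summands have disjoint supports. On this ball $|m(k+\varepsilon\xi)-m(k)|\lesssim\varepsilon|\xi||k|^{s-1}$ for $k\neq0$. So for such $g$ and mean-zero $\Psi$,
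$$\|\nabla^s(\Psi^\varepsilon g)-\varepsilon^{-s}(\nabla^s\Psi)^\varepsilon g\|_{t-s}\lesssim\varepsilon^{1-t}\|\Psi\|_{H^t(\mathbb T^d)}\|\nabla g\|.\tag{4.3}$$
By the definition of $N^a$, $\|(1-S)G^\pm\|+\varepsilon\|\nabla g^\pm\|\lesssim\varepsilon^a$. Since $\hat\phi$ vanishes for $|\xi|<1/(2\varepsilon)$, we get
$$\|\nabla^s\phi-(\nabla\chi)^\varepsilon g^+\|\lesssim\varepsilon^a,\qquad\|\phi\|_{s-t}\lesssim\varepsilon^t\quad(t\ge0).\tag{4.4}$$

**Step 2: a weight separating the two sides.** By mollification at scale $\varepsilon$, choose a smooth $\nu$ with $|\partial^\alpha\nu|\lesssim\varepsilon^{-|\alpha|}\nu$ and
$$\nu\asymp(1+\delta/\varepsilon)^{-2}\ \text{ in }\Omega,\qquad\nu\asymp(1+\delta/\varepsilon)^{2}\ \text{ in }\Omega^c.$$
We have $\nu(x)/\nu(y)\lesssim(1+|x-y|/\varepsilon)^4$, so the operators $(\varepsilon\partial)^\alpha S$ are uniformly bounded on $L^2(\nu^{\pm2}dx)$. Applying (2.1) to $G^\pm\in N^a$ and $u_0\in N^{s+a}$ gives, for each $j$,
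$$\|\nu^{\pm1}g^\pm\|_{j,\varepsilon}+\varepsilon^{-s}\|\nu Su_0\|_{j,\varepsilon}\lesssim\varepsilon^a.\tag{4.5}$$

Define $\|v\|_\nu=\|v\|_s+\varepsilon^{-s}\|\nu v\|_{s,\varepsilon}$. We claim
$$\|v\|_\nu\lesssim\|v\|_s\qquad(v\in V).\tag{4.6}$$
Indeed, the Gagliardo form of the norm gives
$$\|\nu v\|_{s,\varepsilon}^2\lesssim\|\nu v\|^2+\varepsilon^{2s}\iint_{|x-y|<\varepsilon}\nu(x)^2\frac{|v(x)-v(y)|^2}{|x-y|^{d+2s}}\,dx\,dy.$$
Here $\nu(x)\lesssim1$ wherever the integrand is nonzero, and $\|\nu v\|\lesssim\varepsilon^s\|v\|_s$ by (2.1).

**Step 3: the boundary layer.** Write
$$u_0+\eta\phi=U+\beta,\qquad U=Su_0+\phi,\qquad\beta=(1-S)u_0-(1-\eta)\phi.$$
We claim that $\beta$, and each of its two summands, satisfies
$$\|\beta\|_\nu\lesssim\varepsilon^a,\qquad\|\beta\|_{s-t}\lesssim\varepsilon^{a+t}\quad(0\le t<s+\tfrac12).\tag{4.7}$$

For $(1-S)u_0$, the unweighted bounds follow from its Fourier support. For the weighted bound, use a cutoff at scale $\varepsilon$ to write $\nu=\nu_1+\nu_2$, with $\nu_1$ bounded and $\nu_2=0$ in $\Omega$. Then $\nu(1-S)u_0=\nu_1(1-S)u_0-\nu_2Su_0$, and (4.5) controls the last term.

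For the other summand, (4.2) and (4.5) give $\|\nu\phi\|_{s,\varepsilon}\lesssim\varepsilon^{s+a}$. Since $\nu\gtrsim1$ on $\operatorname{supp}(1-\eta)$, this proves the first bound, and the second for $t\le s$. For $t>s$, (P1) gives
$$\|(1-\eta)\phi\|_{s-t}\lesssim\|\delta^{t-s}(1-\eta)\phi\|\lesssim\varepsilon^{t-s}\|\nu\phi\|\lesssim\varepsilon^{a+t}.$$

**Step 4: the residual.** Put $R(v)=\mathcal E_\varepsilon(U,v)-\mathcal E_0(u_0,v)$ for $v\in H^s$, and $P=A(I+\nabla\chi)-A_+$. By (4.4),
$$A^\varepsilon\nabla^sU-A_0G=P^\varepsilon g^++(A-A_-)^\varepsilon g^-+O_{L^2}(\varepsilon^a).$$
Both periodic matrices have mean zero. Columnwise, $\operatorname{div}^sP=0$ and $\Theta:=\operatorname{div}^sA\in H^{-s}(\mathbb T^d)$. Thus (4.3) with $t=0$ gives
$$R(v)=-\varepsilon^{-s}\langle\Theta^\varepsilon\cdot\nu^{-1}g^-,\nu v\rangle+O(\varepsilon^a\|v\|_s).$$
By (4.2) and (4.5),
$$|R(v)|\lesssim\varepsilon^a\|v\|_\nu.\tag{4.8}$$

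The error $z=u_\varepsilon-u_0-\eta\phi\in V$ satisfies $\mathcal E_\varepsilon(z,z)=-R(z)-\mathcal E_\varepsilon(\beta,z)$. By (4.6)–(4.8), $\|z\|_s\lesssim\varepsilon^a$. With (4.4) and (4.7), this proves $e_\varepsilon(f)\lesssim\varepsilon^a$.

**Step 5: the bulk term.** We show that
$$\mathcal E_\varepsilon(U,U_*)=\mathcal E_0(u_0,u_{0*})+O(\varepsilon^{2a}).\tag{4.9}$$
For $|\tau|\le\frac14$, put $X(\tau)=I+\sum_{k\ne0}e^{ik\cdot y}m(k+\tau)\otimes\hat\psi(k)$. This is smooth in $\tau$ with values in $L^2(\mathbb T^d)$, and $X(0)=I+\nabla\chi$. Disjointness of the Fourier supports gives
$$\mathcal E_\varepsilon(U,U_*)=\int\Big\langle A\big(X(\varepsilon\xi)\hat g^++\hat g^-\big)\cdot\overline{\big(X_*(\varepsilon\xi)\hat g_*^++\hat g_*^-\big)}\Big\rangle_{\mathbb T}d\xi.$$
If we replace $X(\varepsilon\xi)$ and $X_*(\varepsilon\xi)$ by their values at $0$, the cell equations turn this into
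$$\int A_+(g^++g^-)\cdot(g_*^++g_*^-)+\int(A_--A_+)g^-\cdot g_*^-.$$
Removing the smoothing $S$ costs $O(\varepsilon^{2a})$ and produces exactly $\mathcal E_0(u_0,u_{0*})$. If $a<\frac12$, the replacement of $X$ and $X_*$ costs at most
$$C\varepsilon\sum_{1\le2^j\le1/\varepsilon}2^{j(1-2a)}\lesssim\varepsilon^{2a}.$$

Now let $a=\frac12$ and $A=A^T$, and expand to first order in $\varepsilon\xi$. The remainder is $O(\varepsilon)$, because $\varepsilon\|\nabla g^\pm\|+\varepsilon\|\nabla g_*^\pm\|\lesssim\varepsilon^{1/2}$. There is no linear $(-,-)$ term. The linear terms with opposite signs are $O(\varepsilon)$, since by (4.5)
$$\varepsilon\int|\nabla g^\pm||g_*^\mp|+\varepsilon\int|g^\pm||\nabla g_*^\mp|\lesssim\varepsilon.\tag{4.10}$$

The $(+,+)$ matrix $\langle\overline{X(\tau)}{}^TAX(\tau)\rangle_{\mathbb T}$ is transposed under $\tau\mapsto-\tau$, because $X(-\tau)=\overline{X(\tau)}$. So its linear term contributes $\varepsilon\int C_{ijl}\,\partial_ig_j^+\,g^+_{*l}$ with $C_{ijl}=-C_{ilj}$. Integration by parts rewrites this as
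$$\varepsilon\int C_{ijl}(\partial_ig_j^+-\partial_jg_i^+)g_{*l}^+-\frac\varepsilon2\int C_{ijl}\,g_i^+(\partial_jg_{*l}^+-\partial_lg_{*j}^+).$$
The field $g^++g^-$ is a gradient, so $\operatorname{curl}g^+=-\operatorname{curl}g^-$, and likewise for $g_*^\pm$. Hence (4.10) bounds these terms too. This proves (4.9).

**Step 6: duality.** Take $t=(1+s)/2$, so that $a<t<s+\frac12$. Since $A_0G\in N^a$, (4.7) gives
$$|\mathcal E_0(u_0,\beta_*)|\le\|(1-S)A_0G\|\,\|\beta_*\|_s+\|SA_0G\|_t\|\beta_*\|_{s-t}\lesssim\varepsilon^{2a}+\varepsilon^{a-t}\varepsilon^{a+t}.$$
With (4.8), this gives $\mathcal E_\varepsilon(U,\beta_*)=O(\varepsilon^{2a})$. In the same way $\mathcal E_\varepsilon(\beta,U_*)=O(\varepsilon^{2a})$. The terms $\mathcal E_\varepsilon(\beta,\beta_*)$ and $\mathcal E_\varepsilon(z,z_*)$ are $O(\varepsilon^{2a})$ by Steps 3 and 4. Finally,
$$\langle f_*,z\rangle=\mathcal E_\varepsilon(z,z_*)+\langle f,u_{0*}+\eta\phi_*\rangle-\mathcal E_\varepsilon(U+\beta,U_*+\beta_*).$$
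Since $\langle f,u_{0*}\rangle=\mathcal E_0(u_0,u_{0*})$, (4.9) yields (4.1). $\square$

### Proof of Theorem 1

(a), (b). Proposition 4 and (P1) give $[u_0]_a\lesssim\|f\|_{a-s}$ for $a<\theta$. In case (b) they give $[u_0]_{1/2}\lesssim\|f\|_{1-s}$. The same bounds hold for the adjoint problem. This proves the estimates for $e_\varepsilon$. By (4.4) and (4.7),
$$\|\eta\phi\|_{s-2a}\le\|\phi\|_{s-2a}+\|(1-\eta)\phi\|_{s-a}\lesssim\varepsilon^{2a}[u_0]_a.$$
So (4.1) gives $|\langle f_*,u_\varepsilon-u_0\rangle|\lesssim\varepsilon^{2a}\|f\|_{2a-s}\|f_*\|_{2a-s}$, as required.

(c) The bound is the case $a=s/2$. For the limit, take $s/2<a<\min(s,\theta)$ and $\|f_*\|\le1$ in (4.1). Removing $\eta$ costs $O(\varepsilon^{s+a})$, and
$$|\langle f,\phi_*\rangle|\lesssim\varepsilon^s\|\hat f\|_{L^2(|\xi|\ge1/(2\varepsilon))}=o(\varepsilon^s).$$
Thus $\|u_\varepsilon-u_0-\phi\|=o(\varepsilon^s)$. Also $\|\phi\|^2=\varepsilon^{2s}\int\langle|\psi\cdot g^+|^2\rangle_{\mathbb T}$, and $g^+\to G^+$ in $L^2$.

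Suppose $\chi\not\equiv0$ and the limit vanishes for all $f\in L^2$. The corresponding solutions are dense in $V$. So there is $e\ne0$ with $e\cdot\nabla^su=0$ in $\Omega$ for all $u\in V$. For $0\neq u\in C_c^\infty(\Omega)$, this contradicts $\int(e\cdot\nabla^su)(e\cdot\nabla u)=\int|e\cdot\xi|^2|\xi|^{s-1}|\hat u|^2>0$.

(d) Let $T_\varepsilon=L_\varepsilon^{-1}$, $\varepsilon\ge0$, be the solution operators on $L^2(\Omega)$. For real $\tau$,
$$(i\tau+L_\varepsilon)^{-1}-(i\tau+L_0)^{-1}=(1+i\tau T_\varepsilon)^{-1}(T_\varepsilon-T_0)(1+i\tau T_0)^{-1}.$$
The factors $(1+i\tau T_\varepsilon)^{-1}=1-i\tau(i\tau+L_\varepsilon)^{-1}$ are uniformly bounded, because the forms are uniformly sectorial. Now apply (c) and Plancherel's theorem in time. $\square$

## 5. Optimality of the exponent

Assume $\rho<1$, so that $d\ge2$ and $\theta<\frac12$. Fix $b\in(\theta,\frac12)$.

**Lemma 6.** Let $Q_\varepsilon$ be quadratic forms with $|Q_\varepsilon(f)|\le C_a\varepsilon^{2a}\|f\|_{a-s}^2$ for all $0\le a<\theta$. Then either some $f\in H^\infty$ satisfies $\limsup_{\varepsilon\to0}\varepsilon^{-2a}|Q_\varepsilon(f)|=\infty$ for all $a>\theta$, or there is $\kappa\in(\theta,1)$ such that
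$$|Q_\varepsilon(f)|\lesssim\varepsilon^{2\kappa}\|f\|_{b-s}^2\quad\text{for all }f\in H^{b-s}.\tag{5.1}$$

*Proof.* If the first alternative fails, the closed sets $\{f:\sup_\varepsilon\varepsilon^{-2\theta-1/j}|Q_\varepsilon(f)|\le j\}$ cover the Fréchet space $H^\infty$. Baire's theorem and the parallelogram law give $|Q_\varepsilon(f)|\lesssim\varepsilon^{2\theta+1/j}\|f\|_{N-s}^2$ for some $j$ and $N>1$. Polarize and interpolate with the hypothesis. On $H^{b-s}$ this gives the exponent $2a(1-\sigma)+(2\theta+1/j)\sigma$, where $\sigma=(b-a)/(N-a)$. It exceeds $2\theta$ when $a$ is close to $\theta$. $\square$

### 5.1. A singular solution

Let $n$ attain the minimum in (1.2). A minimizer of $x\cdot n$ on $\overline\Omega$ is a boundary point with inner normal $n$. For the homogenized problem we use the coordinates and the map $\Phi$ of §3.4 at this point, so $n=e_d$. Put $\gamma=s-\frac12+\theta$. Then $M(\theta)=0$ in (3.3), and $c_\pm=c_\pm(\gamma)>0$ in (3.2).

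Choose test functions $\zeta\ne0$ and $\vartheta$, with $\vartheta=1$ near $0$, such that
$$w(x)=\zeta(x')p(x_d),\qquad p(x_d)=\vartheta(x_d)(x_d)_+^\gamma,$$
is supported in $B_1$. Then $w\in\tilde H^{s+a}(\mathbb H)$ for $a<\theta$.

By (3.6), $\nabla^sw-\zeta\,\partial^sp\,e_d\in H^1$. The function $Y_0=\partial^s((1-\vartheta)x_+^\gamma)$ is smooth and bounded, because $\gamma<s$. Consequently
$$\nabla^sw(\cdot,x_d)=c_\pm|x_d|^{\theta-1/2}\zeta\,e_d+O_{L^2(\mathbb R^{d-1})}(1)\qquad(0<\pm x_d<1).\tag{5.2}$$

Next we show
$$|\mathcal E_{\mathbb H}(w,v)|\lesssim\|v\|_{s-b}\qquad(v\in C_c^\infty(\mathbb H\cap B_4)).\tag{5.3}$$
By (3.7), it suffices to bound $\mathcal B(p,q)$ for $q=\int\zeta v\,dx'$, which satisfies $\|q\|_{s-b}\lesssim\|v\|_{s-b}$. We have $\mathcal B(x_+^\gamma,q)=M(\theta)\tilde q(s-\frac12-\theta)=0$. Hence
$$\mathcal B(p,q)=-\sum_\pm\alpha_\pm\int_{\mathbb R_\pm}Y_0\,\partial^sq.$$
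Split $Y_0$ with a cutoff equal to $1$ on $[-5,5]$. The compactly supported part is controlled by (P1), and the rest by (P4). This proves (5.3).

For small $r$, put $w^r=r^{s-d/2}w(\cdot/r)$ and $u^r=w^r\circ\Phi^{-1}\in V$. Then $\|w^r\|_{s+a}\lesssim r^{-a}$ for $0\le a<\theta$. For $v\in C_c^\infty(\Omega)$ and $v_r=(\omega_rv)\circ\Phi$, write
$$\mathcal E_0(u^r,v)=\big[\mathcal E_0(\omega_ru^r,v)-\mathcal E_0(u^r,\omega_rv)+\mathcal E_{\mathbb H}(w^r,v_r)\big]+\big[\mathcal E_0(u^r,\omega_rv)-\mathcal E_{\mathbb H}(w^r,v_r)\big].$$
Estimate the first bracket by (P3) and the rescaled (5.3), and the second by (3.9). By Hahn–Banach, for each $0\le a<\theta$, $u^r$ is the homogenized solution for a datum $f_1+f_2$ with
$$\|f_1\|_{b-s}\lesssim r^{-C_0},\qquad\|f_2\|_{a-s}\lesssim r^{s-a}.\tag{5.4}$$
Here $C_0$ depends only on $d,s,b$. If $\Phi=\mathrm{id}$, the second bracket is an integral over a region away from $0$. By (P4) it can then be included in $f_1$, so that $f_2=0$.

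### 5.2. Proof of Theorem 2(a)

There is $k\in\mathbb Z^d$, not parallel to $n$, with $\hat\chi(k)\cdot n\ne0$. Otherwise $\nabla(\chi\cdot n)=\beta n$ for a scalar function $\beta$. With $\alpha=An\cdot n$, the cell equation would give $\langle\alpha(1+\beta)\beta\rangle_{\mathbb T}=0$. Then $A_+n\cdot n=\langle\alpha\rangle_{\mathbb T}-\langle\alpha\beta^2\rangle_{\mathbb T}\le A_-n\cdot n$, contradicting $\rho<1$.

Choose a unit vector $e\perp k$ with $e\cdot n>0$, and put $Y=\hat\chi(k)\cdot G^+$. Consider frequencies $k/\varepsilon+\xi$ with $|\xi|<1/(4\varepsilon)$. There the Fourier transform of $\nabla^s(u_\varepsilon-u_0)$ is parallel to $k+\varepsilon\xi$, while that of $(\nabla\chi)^\varepsilon SG^+$ equals $ik\,\widehat{SY}(\xi)$. Taking the exterior product of their difference with $k+\varepsilon\xi$ gives
$$\varepsilon\|\partial_eSY\|\lesssim e_\varepsilon(f).$$

Suppose the assertion fails. By Lemma 6, (5.1) holds for $Q_\varepsilon=e_\varepsilon^2$. Let $\Sigma_\lambda=\Phi(\{|x'|<r_0,\ 0<x_d<\lambda\})$. For small $r_0$ and $\lambda$, and a fixed $C$, we have $\Sigma_\lambda-C\lambda e\subset\Omega^c$, where $Y$ vanishes. So for $a<\theta$,
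$$\|Y\|_{L^2(\Sigma_\lambda)}\le2\|(1-S)Y\|+C\lambda\|\partial_eSY\|\lesssim(\varepsilon^a+\lambda\varepsilon^{\kappa-1})\|f\|_{b-s}.$$
Choose $\varepsilon=\lambda^{1/(1+a-\kappa)}$ and $a$ close to $\theta$. This gives
$$\|Y\|_{L^2(\Sigma_\lambda)}\lesssim\lambda^{\kappa'}\|f\|_{b-s}\quad\text{for some }\kappa'>\theta.$$
For every $0\le a<\theta$, we also have $\|Y\|_{L^2(\Sigma_\lambda)}\lesssim\lambda^a\|f\|_{a-s}$, by (P1) and Proposition 4.

Apply these two bounds to $f_1$ and $f_2$ from (5.4), respectively. For the sum, $u_0=u^r$, and (5.2), (3.8) and (P1) give a lower bound. For $\lambda\ll r$ we obtain
$$c(\lambda/r)^\theta-Cr^s(\lambda/r)^a\le\|Y\|_{L^2(\Sigma_\lambda)}\le C\lambda^{\kappa'}r^{-C_0}+Cr^s(\lambda/r)^a.$$
Take $r=\lambda^\tau$, with $\tau\in(0,1)$ so small that $\kappa'-C_0\tau>\theta$. Then take $a$ with $\theta-a<\tau s$. Letting $\lambda\to0$ gives a contradiction. $\square$

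### 5.3. Proof of Theorem 2(b)

Here $\chi=-\sqrt2\mu\sin(y_1)e_d=-\chi_*$, $A_-=I$ and $A_+=I+\mu^2e_d\otimes e_d$. Put $Q_\varepsilon(f)=\langle f,u_\varepsilon-u_0\rangle$. For $f_*=f$ we have $\phi_*=-\phi$, so (4.1) verifies the hypothesis of Lemma 6. It remains to disprove (5.1).

**A variational lower bound.** Write $\mathcal E_\varepsilon(u,v)=(u,v)+k_\varepsilon(u,v)$, where $(u,v)=\int\nabla^su\cdot\nabla^sv$ and $k_\varepsilon$ is antisymmetric. Let $y\in V$ represent $k_\varepsilon(\cdot,u_0)$ in this inner product. Then $(y,u_0)=0$, and
$$2\langle f,u_0\rangle=2(u_\varepsilon,u_0+y)\le\langle f,u_\varepsilon\rangle+(u_0,u_0)+(y,y).$$
Since $\langle f,u_0\rangle=(u_0,u_0)+\mu^2\int_\Omega G_d^2$, it follows that
$$Q_\varepsilon(f)\ge\mu^2\int_\Omega G_d^2-\sup_{v\in V}\frac{k_\varepsilon(u_0,v)^2}{(v,v)}.\tag{5.5}$$

**The half-space deficit.** Put $W=\nabla^sw$ and $K(\varepsilon)=\sup_{v\in C_c^\infty(\mathbb H)}|k_\varepsilon(w,v)|/\|\nabla^sv\|$. We claim that for some $c>0$ and all small $\varepsilon$,
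$$\mu^2\int_{\mathbb H}W_d^2-K(\varepsilon)^2\ge c\,\varepsilon^{2\theta}.\tag{5.6}$$

Since $\nabla_{x'}W\in L^2$, we may discard the tangential frequencies $|\xi'|>1/(2\varepsilon)$ of $W$ at a cost $O(\varepsilon)$. As $W$ is curl-free, $\operatorname{div}(JW)=0$, and so
$$k_\varepsilon(w,v)=\sqrt2\mu\,\varepsilon^{-1}\int\sin(x_1/\varepsilon)\,W_d\,\Lambda^{s-1}v.$$
Let $\Lambda_\pm$ have symbols $|\xi'|\pm i\xi_d$. By the Paley–Wiener theorem, $\Lambda_+^sv$ is supported in $\overline{\mathbb H}$. Its norm is $\|\nabla^sv\|$. Therefore
$$K(\varepsilon)\le\sqrt2\mu\,\varepsilon^{-1}\big\|1_{\mathbb H}\Lambda_-^{-(1+s)/2}\Lambda_+^{-(1-s)/2}\big(\sin(x_1/\varepsilon)W_d\big)\big\|+O(\varepsilon).$$

The two exponentials in the sine give terms with disjoint tangential spectra, which are therefore orthogonal on $\mathbb H$. On each of them, the symbol acting on $W_d$, including the factor $\varepsilon^{-1}$, is
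$$(1-i\varepsilon\xi_d)^{-(1+s)/2}(1+i\varepsilon\xi_d)^{-(1-s)/2}+O(\varepsilon|\xi'|).$$
The main term equals $\mathbb Ee^{i\varepsilon\xi_dZ}$, where $Z=Z_1-Z_2$ and $Z_1,Z_2$ are independent Gamma variables of shapes $(1+s)/2$ and $(1-s)/2$. Jensen's inequality gives
$$K(\varepsilon)^2\le\mu^2\,\mathbb E\int_{x_d>\varepsilon Z}W_d^2+O(\varepsilon).$$
By (5.2) and dominated convergence, the left side of (5.6) is at least
$$\frac{\mu^2\|\zeta\|^2}{2\theta}\Big(c_+^2\,\mathbb EZ_+^{2\theta}-c_-^2\,\mathbb EZ_-^{2\theta}\Big)\varepsilon^{2\theta}+o(\varepsilon^{2\theta}).$$

In law, $Z$ is a symmetric variable plus an independent Gamma variable of shape $s$. Hence $\mathbb EZ_+^{2\theta}>\mathbb EZ_-^{2\theta}$. The assumption $\theta\ge\frac12-s$ gives $0\le\gamma<s$, so $c_+\ge c_-$ by (3.2). This proves (5.6).

**Conclusion.** Choose $\zeta=\partial_1^N\zeta_0$ with $\zeta_0$ a test function. By (P4), $|W(x)|\lesssim|x|^{-d-s-N}$ for large $|x|$, so $\int_{\mathbb H\setminus\Omega}|\nabla^sw^r|^2\lesssim r^N$. Apply (5.5) to $u_0=w^r$, and enlarge $V$ to $\tilde H^s(\mathbb H)$. After rescaling, (5.6) gives
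$$Q_\varepsilon(f_1)\ge c(\varepsilon/r)^{2\theta}-Cr^N\qquad(\varepsilon\ll r).$$
But (5.1) and (5.4) would give $Q_\varepsilon(f_1)\lesssim\varepsilon^{2\kappa}r^{-2C_0}$. Take $r=\varepsilon^\tau$ with $\tau\in(0,1)$ and $\kappa-C_0\tau>\theta$, and then take $N>1/\tau$. The two bounds are incompatible as $\varepsilon\to0$. $\square$

## 6. Random media: proof of Theorem 3

We use the following result of Gloria and Otto [14]. Under the hypotheses of Theorem 3, there are stationary fields $\chi$ and $\sigma$ such that $\chi$, $\nabla\chi$ and $\sigma$ have finite second moments, and
$$P_{ij}:=(A(I+\nabla\chi)-A_+)_{ij}=\partial_l\sigma_{ilj},\qquad\sigma_{ilj}=-\sigma_{lij}.$$
Also $(A-A_-)_{ij}=\partial_l\Xi_{ilj}$, with $\Xi=\nabla\Delta^{-1}(A-A_-)$ stationary and square integrable. This holds because $A-A_-$ has a bounded integrable spectral density and $|\xi|^{-2}$ is locally integrable.

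**Lemma 7.** (i) For $v\in V$, $\|\delta\nabla\nabla^sv\|_{L^2(\Omega^c)}\lesssim\|v\|_s$.

(ii) If $w\in H^1$ has compact support in $\Omega$, there is $\phi\in V$ with $\|\nabla^s\phi-\nabla w\|\lesssim\|w/\delta\|$.

*Proof.* For $x\in\Omega^c$ and $y\in\Omega$ we have $|x-y|\ge\max(\delta(x),\delta(y))$. So for $\alpha,\beta>0$, the kernel $\delta(x)^\alpha\delta(y)^\beta|x-y|^{-d-\alpha-\beta}$ has bounded integrals in each variable. By Schur's test it maps $L^2(\Omega)$ to $L^2(\Omega^c)$.

For (i), use (P4) with $(\alpha,\beta)=(1,s)$, together with $\|\delta^{-s}v\|\lesssim\|v\|_s$. The latter follows from the Gagliardo form of the norm, since $\int_{\Omega^c}|x-y|^{-d-2s}dx\gtrsim\delta(y)^{-2s}$ for $y\in\Omega$.

For (ii), put $F=\Lambda^{1-s}w$, so that $\nabla^sF=\nabla w$. This is the transfer used in [17, 2]. Taking $(\alpha,\beta)=(1-s,1)$ gives $\|\delta^{1-s}\nabla F\|_{L^2(\Omega^c)}\lesssim\|w/\delta\|$. Young's inequality gives the same bound for $\|F\|_{L^2(\Omega^c)}$.

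These two quantities control $\|F\|_{H^s(\overline\Omega^c)}$. To see this, work in a boundary chart with outward direction $e$, and apply the trace method of interpolation to $t\mapsto F(\cdot+te)$, using
$$\int t^{1-2s}\|\nabla F(\cdot+te)\|_{L^2(\Omega^c)}^2\,dt\lesssim\|\delta^{1-s}\nabla F\|_{L^2(\Omega^c)}^2.$$
Now let $\phi$ be $F$ minus a bounded $H^s$ extension of $F|_{\overline\Omega^c}$. $\square$

By Proposition 4, it suffices to prove the bound $C\varepsilon^{2a}$ when $[u_0]_a\le1$ and $0\le a\le\frac12$. Let $\Omega_+=\Omega$ and $\Omega_-=\Omega^c$. Take cutoffs $\eta_\pm$ supported in $\Omega_\pm\cap\{\delta\ge\varepsilon\}$, equal to $1$ on $\Omega_\pm\cap\{\delta\ge2\varepsilon\}$, with $|\nabla\eta_\pm|\lesssim1/\varepsilon$. In this section put $g^\pm=\eta_\pm SG^\pm$. As in Step 2 of Section 4, (2.1) gives
$$\|g^\pm-G^\pm\|+\varepsilon\|\nabla g^\pm\|+\varepsilon\|g^\pm/\delta\|\lesssim\varepsilon^a.$$
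For a stationary field $\Psi$ and a deterministic scalar $g$, we have $\mathbb E\|\Psi^\varepsilon g\|^2=\mathbb E|\Psi|^2\,\|g\|^2$.

Put $w=\varepsilon\chi^\varepsilon\cdot g^+$. By the product rule,
$$\big(A^\varepsilon(G+\nabla w)-A_0G\big)_i=\partial_l(\varepsilon\sigma_{ilj}^\varepsilon g_j^+)+\partial_l(\varepsilon\Xi^\varepsilon_{ilj}g_j^-)+r_i,\qquad\mathbb E\|r\|^2\lesssim\varepsilon^{2a}.$$
Test this against $\nabla^sv$ with $v\in V$. The first term is divergence-free and contributes nothing. By Lemma 7(i), the second contributes at most $C\varepsilon\|\Xi^\varepsilon g^-/\delta\|\,\|v\|_s$.

Take $\phi$ from Lemma 7(ii) and $v=u_\varepsilon-u_0-\phi$. Coercivity gives
$$\|\nabla^su_\varepsilon-G-\nabla w\|\lesssim\|r\|+\varepsilon\|\Xi^\varepsilon g^-/\delta\|+\|w/\delta\|.$$
Each term on the right has second moment $O(\varepsilon^{2a})$, and so does $\|\nabla w-(\nabla\chi)^\varepsilon G^+\|$. $\square$
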